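\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\aff}{\operatorname{aff}}

\title{The Complexity of Combinatorial Bernoulli Factories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A combinatorial Bernoulli factory flips $m$ coins whose unknown biases form a point $x$ of a polytope $\PP$, and outputs a vertex whose mean is exactly $x$. Niazadeh, Paes Leme and Schneider showed that factories exist for the affine slices of the cube. We determine which slices have efficient factories.

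Let $\gamma$ be the smallest positive slack of a vertex in a facet inequality. Every factory needs $1/\gamma$ flips in expectation at some $x$. Conversely, every rational slice has a factory whose expected running time, at every $x\in\PP$, is polynomial in $1/\gamma$ and the input length. For generic slices, $O((m/\gamma)\log(m/\gamma))$ flips suffice.

For flow polytopes we give a factory that runs in nearly linear time. For $n\times n$ perfect matchings we show that the optimal expected number of flips lies between $\Omega(n^2\log n)$ and $O(n^2\log^2 n)$. The main tool is a procedure that extracts an unbiased cycle from a Markov chain in an expected number of steps logarithmic in the number of states.
\end{abstract}

\section{Introduction}

A Bernoulli factory turns flips of a coin of unknown bias into an exact sample from a distribution that depends on that bias \cite{KO}. Exactness matters when errors would accumulate in a simulation, or would break incentive compatibility in a mechanism \cite{DHKN}. In these applications a flip may require a run of another algorithm, so the number of flips matters as well.

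\paragraph{Combinatorial Bernoulli Factories}
Niazadeh, Paes Leme and Schneider \cite{NPS} posed the following version of the problem. A polytope $\PP\subseteq[0,1]^m$ is known. We can flip $m$ coins whose unknown biases form a point $x\in\PP$, and we must output a vertex $v$ with $\E v=x$. They proved that, among polytopes meeting the open cube, factories exist exactly for the \emph{slices}: the intersections of $[0,1]^m$ with affine subspaces. The standard examples are $k$-subsets, bipartite perfect matchings and flows.

Their factories can be very slow. The one for matchings needs at least $n^{2n-1}$ flips in expectation at the uniform $n\times n$ matrix \cite{PN}. Paes Leme and Schneider \cite{PS} showed that every slice has a \emph{strong} factory, one that also works on the boundary of the cube, but did not bound its cost. Recently, Paes Leme and Niazadeh \cite{PN} gave a factory that uses $O(m^{7/2}\delta^{-3}\log(m/\delta))$ expected flips at points $x$ at distance $\delta$ from that boundary. For matchings they obtain $O(n^8\delta^{-2}\log(n/\delta))$. These bounds diverge as any one bias approaches $0$ or $1$.

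Define the \emph{cost} of a strong factory as the supremum over $x\in\PP$ of its expected number of flips. We ask:
\begin{quote}
\emph{Which polytopes have factories of polynomial cost and running time? What is the true cost of sampling a matching or a flow?}
\end{quote}

\paragraph{Main Result and Techniques}
Each facet of a slice is cut out by an inequality $x_i\ge0$ or $1-x_i\ge0$. Let $\gamma$ be the smallest positive value that the left side of a facet inequality takes at a vertex. (Section~\ref{sec:slack} says which inequality to use when a facet has several.)

\begin{theorem}\label{thm:main}
Let $\PP\subseteq[0,1]^m$ be a slice of positive dimension.
\begin{enumerate}
\item[(a)] Every strong factory for $\PP$ has cost at least $1/\gamma$.
\item[(b)] If $\PP$ is rational, it has a strong factory of cost $O(m^6\gamma^{-2}\log(2m\Delta))$. Here $\log\Delta$ is polynomial in the length of the description of $\PP$. Given that description and $\gamma$, the factory runs in expected time polynomial in this length and $1/\gamma$, uniformly over $x\in\PP$.
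\item[(c)] If $\PP$ is simple, as it is for every generic subspace in the sense of \cite{NPS}, it has a strong factory of cost $O((m/\gamma)\log(2m/\gamma))$.
\end{enumerate}
In (b) and (c), $\gamma$ may be replaced by any known positive lower bound.
\end{theorem}

So a family of rational slices has polynomial-time factories if and only if $1/\gamma$ is polynomially bounded. In particular, polynomially many flips and polynomial time are achievable for the same families. All slices with $0/1$ vertices qualify, and so do all slices whose vertices have a polynomially bounded common denominator.

The constructions use three ideas.
\begin{itemize}
\item \emph{Unbiased cycles.} Take a finite Markov chain with unknown transition probabilities and a known stationary distribution. We sample a nonnegative balanced vector whose mean is exactly the stationary flow. The expected number of steps is logarithmic in the number of states, and no mixing assumption is needed.
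\item \emph{A walk for every slice.} We let the coins drive a walk that records by how much the observed outcomes violate the equations of $\PP$. A box-spline identity confines the walk to a box and keeps the uniform distribution stationary for every $x\in\PP$. The box has exponentially many states, which the first idea can afford.
\item \emph{From drift to exactness.} A chain on vertices whose expected step is proportional to $x-v$ has a mean that converges to $x$ geometrically. We cancel the remaining error exactly, at a logarithmic overhead.
\end{itemize}
The first two ideas give the factory of part (b).

\begin{algo}[Factory for a rational slice]\label{alg:main}\leavevmode
\begin{enumerate}
\item Run the cycle sampler on the confined walk. It returns the vector of facet slacks of a point $z\in\PP$, multiplied by a number $t\in[0,B]$, where $B$ is a known bound.
\item With probability $1-t/B$, restart.
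\item Write $z$ as a convex combination of vertices and output a vertex drawn from it.
\end{enumerate}
\end{algo}

\paragraph{Consequence for flows and $k$-subsets}
Let $G$ be a directed multigraph with $n$ nodes and $m\ge2$ edges, without loops or isolated nodes. A \emph{flow polytope} consists of the $x\in[0,1]^m$ with a prescribed integer net outflow at each node. Its vertices are its $0/1$ points.

\begin{theorem}\label{thm:flow}
Every flow polytope has a strong factory of cost $O(m\log m\log n)$. Given one vertex of the polytope, the factory runs in expected time $O(m\log^3m)$.
\end{theorem}

Two nodes joined by $m$ parallel edges give a strong factory for $k$-subsets of cost $O(m\log m)$.

\paragraph{Consequence for matching}
For the Birkhoff polytope of doubly stochastic matrices, Theorem~\ref{thm:flow} is optimal up to one logarithm, and a constant number of flips per coin is not enough. We also treat \emph{dice access}, in which a query draws an entry from a chosen row or column of $x$, viewed as a probability distribution.

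\begin{theorem}\label{thm:match}
The optimal cost of a strong factory for the $n\times n$ Birkhoff polytope is $\Omega(n^2\log n)$ and $O(n^2\log^2n)$. With dice access it is $\Omega(n\log n)$ and $O(n\log^2n)$, and expected time $O(n\log^3n)$ suffices.
\end{theorem}

The adjacency arrays of a $d$-regular bipartite graph provide dice access. We can therefore sample, in expected time $O(n\log^3 n)$, a perfect matching that contains each edge with probability exactly $1/d$. For large $d$ this is sublinear in the size of the graph.

Two gaps remain: a factor $\log n$ in Theorem~\ref{thm:match}, and the exponent of $1/\gamma$, between $1$ and $2$, for slices that are not simple.

\paragraph{Paper Organization}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:cycle} gives the cycle sampler. Section~\ref{sec:flow} constructs the factories for flows and matchings. Section~\ref{sec:lower} proves the lower bounds. Sections~\ref{sec:generic} and~\ref{sec:all} treat generic slices and arbitrary rational slices.

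\paragraph{Further Related Work}
The speed of one-coin factories is studied in \cite{NP,Huber}. Sampford's scheme for $k$-subsets \cite{Sampford} is a factory on the open cube. Explicit factories for flow polytopes, also built on residual graphs, appear in \cite{NPSflow}. The bound of \cite{PN} does not involve $\gamma$, so at points deep inside the cube it can be better than Theorem~\ref{thm:main}(b). That paper also treats other polytopes, under a promise that $x$ is far from their boundary. Subtracting a term that can be simulated, as we do in Section~\ref{sec:drift}, is a theme of \cite{KO,PS,PN}.

Cycle decompositions of Markov chains are classical \cite{Kalp}, as is the return-time bound we use \cite{Kac}. Goel, Kapralov and Khanna \cite{GKK} used return times in a residual graph to find some perfect matching of a regular bipartite graph in time $O(n\log n)$. Random elimination orders are used in Laplacian solvers \cite{KS}. Lemma~\ref{lem:spline} is a form of the derivative formula for box splines \cite{BHR}. A Euclidean analogue of $\gamma$ controls the gradients of Wachspress coordinates on simple polytopes \cite{FGS}.

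\section{Preliminaries}\label{sec:prelim}

\subsection{Factories and their cost}

We use the decision-tree model of \cite{NPS}. An internal node flips an input coin or a coin of known bias, and each leaf carries a vertex. Let $N$ be the number of input flips. A factory is \emph{strong} if, for every $x\in\PP$, it terminates almost surely and its output has mean $x$. Its cost is $\sup_{x\in\PP}\E_xN$.

Our lower bounds on cost cannot be avoided by requiring correctness only on $\PP\cap(0,1)^m$, when this set is nonempty. Indeed, suppose $\E_xN\le c$ there. Since $\E_xN$ is a sum of nonnegative continuous functions, the bound extends to $\PP$. Every finite history possible on the boundary is possible in the interior, so termination extends too. By Markov's inequality the output law is a uniform limit of continuous functions of $x$. Hence the factory is strong.

In Theorem~\ref{thm:main}, time means bit operations. There we use the standard facts that linear programming and the decomposition of a rational point of $\PP$ into at most $\dim\PP+1$ vertices take polynomial time \cite{GLS}. In Theorems~\ref{thm:flow} and~\ref{thm:match}, arithmetic operations, dictionary operations and random choices with known probabilities take unit time.

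\subsection{Facets and slacks}\label{sec:slack}

Call the functions $x_i$ and $1-x_i$ \emph{literals}. A flip of coin $i$ \emph{shows} the literal $x_i$ on heads and $1-x_i$ on tails. Thus each literal is shown with probability equal to its value.

Let $\PP$ be a slice of dimension $d\ge1$, with $M\le2m$ facets. For a facet $F$, the literals that vanish on $F$ but not on all of $\PP$ are positive multiples of one another on $\PP$. Let $\ell_F$ be a largest one, and set
\[
\gamma=\min\{\ell_F(v): F\text{ a facet},\ v\text{ a vertex outside }F\}.
\]

Write $\ell(x)=(\ell_F(x))_F$, let $L\subseteq\R^M$ be the linear span of $\ell(\PP)$, and let $C=L\cap\R^M_{\ge0}$. The map $\ell$ extends linearly to the span of $\{1\}\times\PP$. There, the inequalities $\ell_F\ge0$ define the cone over $\PP$. This cone is pointed, so the extension is injective. It follows that
\begin{equation}\label{eq:cone}
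C=\{t\,\ell(z):t\ge0,\ z\in\PP\},
\end{equation}
and that there is a linear function $h$ on $L$ with $h(t\,\ell(z))=t$.

\section{Unbiased Cycles from a Random Walk}\label{sec:cycle}

In this section $L$ is any subspace of $\R^M$, and $C=L\cap\R^M_{\ge0}$.

\begin{definition}
A \emph{marked walk} consists of a finite set $S$, a known probability vector $\pi>0$ on $S$, and two randomized procedures. A \emph{forward step} from $s$ returns a state $s'$ and a mark $a\in\{0,e_1,\dots,e_M\}$ with probability $p(s,s',a)$. A \emph{backward step} from $s'$ returns $(s,a)$ with probability $p^*(s',s,a)$. We require:
\begin{enumerate}
\item[(W1)] $\pi(s)p(s,s',a)=\pi(s')p^*(s',s,a)$ for all $s,s',a$;
\item[(W2)] the marks along any closed trajectory sum to a vector in $L$.
\end{enumerate}
The \emph{intensity} of the walk is $r=\sum_{s,s',a}\pi(s)p(s,s',a)\,a$.
\end{definition}

Trajectories are written in forward order, have at least one step, and use only steps of positive probability.

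Fix a deterministic \emph{merge rule}, which assigns to nonnegative vectors $A,B$ a nonnegative vector $A*B$ with $A+B-A*B\in C$. Given a ranking of $S$, we define the \emph{reduction} $R(\omega)$ of a trajectory $\omega$ recursively. If $\omega$ has one step, $R(\omega)$ is its mark. Otherwise, let $z$ be the highest-ranked state among the interior positions of $\omega$. Let $\alpha$ be the part of $\omega$ up to the first interior visit to $z$, and $\beta$ the part from the last interior visit onward. Then
\[
R(\omega)=R(\alpha)*R(\beta).
\]
The part between $\alpha$ and $\beta$ is closed or empty, so its total mark is in $C$. By induction,
\begin{equation}\label{eq:red}
R(\omega)\ge0,\qquad (\text{total mark of }\omega)-R(\omega)\in C .
\end{equation}

\begin{algo}[Cycle sampler]\label{alg:cycle}\leavevmode
\begin{enumerate}
\item Rank $S$ uniformly at random. Draw $z$ from $\pi$, and let $U$ be the set of states ranked at least as high as $z$.
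\item Take backward steps from $z$, at least one, until reaching $U$. Let $\alpha$ be the resulting trajectory, which ends at $z$.
\item If $\alpha$ starts at $z$, return $\Gamma=R(\alpha)$.
\item Take forward steps from $z$ until reaching $U\setminus\{z\}$. Let $\beta$ be the part from the last visit to $z$ onward. Return $\Gamma=R(\alpha)+R(\beta)-R(\alpha)*R(\beta)$.
\end{enumerate}
\end{algo}

The ranking can be generated lazily, by giving each newly seen state a uniformly random unused rank.

\begin{theorem}\label{thm:cycle}
The output satisfies $\Gamma\in C$ and $\E\Gamma=r$. The expected number of steps is at most $2(1+\ln|S|)$.
\end{theorem}

\begin{proof}
By (W1), $\pi$ is stationary for both kinds of steps. Since $\pi>0$, every state is recurrent and has a finite mean return time. The output of line~4 is in $C$ by the merge rule. The output of line~3 is in $C$ by (W2) and \eqref{eq:red}.

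\emph{The mean.} Fix the ranking. Give a trajectory $\omega$ from $s_0$ to $s_t$ the weight
\[
\mu(\omega)=\pi(s_0)\prod_ip(s_{i-1},s_i,a_i)=\pi(s_t)\prod_ip^*(s_i,s_{i-1},a_i).
\]
A \emph{$U$-segment} is a trajectory with both ends in $U$ and no interior state in $U$. Put
\[
\Phi(U)=\sum_{U\text{-segments }\omega}\mu(\omega)R(\omega).
\]
The sum converges by \eqref{eq:red}, because return times have finite mean. Clearly $\Phi(S)=r$ and $\Phi(\emptyset)=0$.

Let $z$ and $U$ be as in the algorithm, and let $U'=U\setminus\{z\}$. The $U$-segments with an end at $z$ are of three kinds: loops $\lambda$ at $z$, segments $\alpha$ from $U'$ to $z$, and segments $\beta$ from $z$ to $U'$. Define $\theta$ by $\sum_\lambda\mu(\lambda)=\pi(z)(1-\theta)$. Recurrence of the backward and forward chains gives
\[
\sum_\alpha\mu(\alpha)=\sum_\beta\mu(\beta)=\pi(z)\theta .
\]
The $U'$-segments that avoid $z$ are exactly the remaining $U$-segments. Every other $U'$-segment has the form $\alpha\lambda_1\cdots\lambda_j\beta$. Its highest interior state is $z$, so its reduction is $R(\alpha)*R(\beta)$. For given $\alpha$ and $\beta$, these segments have total weight $\mu(\alpha)\mu(\beta)/(\pi(z)\theta)$. Therefore
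\[
\Phi(U)-\Phi(U')=\sum_\lambda\mu(\lambda)R(\lambda)
+\sum_{\alpha,\beta}\frac{\mu(\alpha)\mu(\beta)}{\pi(z)\theta}\bigl[R(\alpha)+R(\beta)-R(\alpha)*R(\beta)\bigr],
\]
where the second sum is empty if $\theta=0$.

Given $z$, line~2 produces $\lambda$ with probability $\mu(\lambda)/\pi(z)$ and $\alpha$ with probability $\mu(\alpha)/\pi(z)$. Line~4 produces $\beta$ with probability $\mu(\beta)/(\pi(z)\theta)$. So the right side equals $\pi(z)\E[\Gamma\mid z]$. Summing over $z$ telescopes to $r$.

\emph{The number of steps.} Let $\tau_U$ be the first positive time at which the chain is in $U$. For either direction we have Kac's bound
\begin{equation}\label{eq:kac}
\sum_{z\in U}\pi(z)\E_z\tau_U\le1 .
\end{equation}
Indeed, $\sum_{z\in U}\pi(z)\Pr_z[\tau_U>t]$ is the probability that the last visit of the stationary chain to $U$ was exactly $t$ steps ago, and these events are disjoint.

The size $j$ of $U$ is uniform on $\{1,\dots,|S|\}$. Given $j$ and $z$, the set $U$ is a uniform $j$-set conditioned to contain $z$, an event of probability $j/|S|$. Hence the expected length of line~2 is
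\[
\sum_{j=1}^{|S|}\frac1j\;\E\Bigl[\sum_{z\in U_j}\pi(z)\E_z\tau_{U_j}\Bigr]\le1+\ln|S|,
\]
where $U_j$ is a uniform $j$-set. Given $z$ and $U$, line~4 is reached with probability $\theta$. By Wald's identity it then takes $\E_z\tau_U/\theta$ steps in expectation. The same bound therefore applies to it.
\end{proof}

\section{A Factory for Flows and Matchings}\label{sec:flow}

\subsection{From drift to exact marginals}\label{sec:drift}

The following setting covers both coins and dice. There are $M$ \emph{labels} $f$, each with an affine function $\ell_f:\PP\to[0,1]$, such that
\[
\PP=\{x\in\aff\PP:\ell_f(x)\ge0\text{ for all }f\}.
\]
Every nonzero value $\ell_f(v)$ at a vertex is at least $\gamma$. There are $q$ \emph{experiments}, each with a known set of labels, and every label belongs to some experiment. A \emph{query} to an experiment shows at most one of its labels, and shows $f$ with probability $\ell_f(x)$. A \emph{damped query} shows $f$ with probability $\ell_f(x)/2$ instead.

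\begin{definition}
A \emph{drift step} of rate $\lambda\in(0,1/2]$ and cost $c\ge1$ takes a vertex $v$ and damped queries for any $x\in\PP$, and returns a vertex $v'$, such that:
\begin{enumerate}
\item[(D1)] $\E v'=v+\lambda(x-v)$;
\item[(D2)] the expected number of queries is at most $c$;
\item[(D3)] if $\ell_f(v)=0<\ell_f(v')$, then one of the queries showed $f$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:drift}
A drift step yields a strong factory that makes $O(\Lambda\log(M\Lambda))$ queries in expectation, where $\Lambda=c/\lambda+q/\gamma$.
\end{theorem}

\begin{proof}
We find a random starting vertex, and then run the chain toward a slightly altered target that cancels the influence of that start.

\emph{Trials.} A \emph{trial} first queries each experiment $\lceil(2/\gamma)\ln(8M)\rceil$ times. It then takes $T_0=\lceil(2/\lambda)\ln(8M/\gamma)\rceil$ drift steps from a fixed vertex $v_0$, damping each query with a fair coin. Choose an integer $K=O(\Lambda\log(M\Lambda))$ that is at least four times the resulting bound on the expected number of queries. The trial is stopped if it needs more than $K$ queries. It \emph{succeeds} if it is not stopped and every label that is positive at its last vertex has been shown.

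We claim that the success probability $p$ is at least $1/2$. Ignore the stopping and fix $f$. If $\ell_f(x)\ge\gamma/2$, the initial queries miss $f$ with probability at most $1/(8M)$.

Suppose instead that $\ell_f(x)<\gamma/2$. Let $Z_t=\ell_f(v_t)$ if $\ell_f$ is positive at all of $v_0,\dots,v_t$, and $Z_t=0$ otherwise. A positive $Z_t$ is at least $\gamma$, so (D1) gives $\E Z_{t+1}\le(1-\lambda/2)\E Z_t$. Hence $\Pr[Z_{T_0}>0]\le1/(8M)$. By (D3), a label that is positive at the end and was never shown has $Z_{T_0}>0$. Stopping has probability at most $1/4$, so $1-p\le1/8+1/4$. This proves the claim.

Let $y$ be the mean of the last vertex of a trial, conditioned on success.

\emph{Tests.} The \emph{test} for $f$ picks $t$ uniformly from $\{1,\dots,K\}$ and runs a trial. If the $t$-th query is to an experiment containing $f$, the test pretends that it shows $f$. If this pretended query is the first to show $f$, and the trial succeeds with last vertex $v$, the test returns $1$ with probability $\ell_f(v)$. In all other cases it returns $0$.

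A successful trial with $\ell_f(v)>0$ has shown $f$. Splitting according to the first query that does so gives
\begin{equation}\label{eq:test}
K\,\ell_f(x)\Pr[\text{the test for $f$ returns }1]=p\,\ell_f(y).
\end{equation}

\emph{Altered queries.} Put $T=\lceil(2/\lambda)\ln(K+1)\rceil$ and $\eta=(1-\lambda)^T\le(K+1)^{-2}$. An \emph{altered query} makes an ordinary query. If this shows $f$, exactly one of the following happens:
\begin{itemize}
\item with probability $\eta$, run a fresh trial and discard $f$ if it fails;
\item with probability $\eta K$, run the test for $f$ and discard $f$ if it returns $1$;
\item otherwise, do nothing.
\end{itemize}
If $f$ is not discarded, it is reported with probability $1/(2(1-\eta))$. An altered query uses at most $1+\eta(K+1)K\le2$ ordinary queries in expectation. By \eqref{eq:test}, it reports $f$ with probability $\ell_f(x')/2$, where
\[
x'=\frac{(1-\eta+\eta p)\,x-\eta p\,y}{1-\eta}.
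\]
This point lies in $\aff\PP$. Each $\ell_f(x')$ is nonnegative, since it is twice a probability. So $x'\in\PP$, and altered queries are damped queries for $x'$.

\emph{The factory.} Run trials until one succeeds, and let $J$ be their number. From the last vertex of the successful trial, take $JT$ drift steps using altered queries. Output the result.

The starting vertex has mean $y$ and is independent of $J$. By (D1), the output has mean $x'+\theta(y-x')$, where
\[
\theta=\E\eta^J=\frac{\eta p}{1-\eta+\eta p}.
\]
The formula for $x'$ says precisely that $x'=(x-\theta y)/(1-\theta)$. So the mean is $x$. The expected number of queries is at most $\E[J](K+2cT)=O(\Lambda\log(M\Lambda))$.
\end{proof}

\subsection{Flows}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Take all $2m$ literals as labels and the coins as experiments, with $\gamma=1$. We construct a drift step.

At a vertex $v$, form the residual graph by reversing each edge with $v_e=1$. The literal of coin $e$ that disagrees with $v_e$ has value $\rho_e=|x_e-v_e|$. Since $x$ and $v$ have the same net outflows, $\rho$ is a circulation in the residual graph.

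\emph{The walk.} The states are the nodes. Let $\pi(u)=d_u/(2m)$, where $d_u$ counts all edges incident to $u$. A forward step from $u$ picks an incident edge $e$ uniformly and makes a damped query to its coin. If the residual arc leaves $u$ and the disagreeing literal is shown, the walk crosses the arc, and the mark is its unit vector. Otherwise it stays at $u$ with mark $0$. A backward step does the same with arcs entering $u$.

For the crossing of $e$, both sides of (W1) equal $\rho_e/(4m)$. For staying at $u$, they agree because $\rho$ is a circulation. Condition (W2) holds with $L$ the space of circulations. The intensity is $\rho/(4m)$.

\emph{The merge rule.} Let $A$ be a simple path ending at $z$ and $B$ a simple path starting at $z$; either may be empty. Let $A*B$ follow $A$ up to its first node that lies on $B$, and then follow $B$. The arcs removed form a closed walk, so this is a merge rule. Every $R(\omega)$ is then a simple path between the ends of $\omega$. Thus $\Gamma$ is an integer circulation with entries in $\{0,1,2\}$.

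\emph{The step.} The edges with $\Gamma_e=1$ form an undirected graph with even degrees. Orient them along Euler tours. Put $o_e=1$ or $-1$ according to whether this orientation agrees with the residual arc, and $o_e=0$ on all other edges. Both $(\Gamma+o)/2$ and $(\Gamma-o)/2$ are $0/1$ circulations. Pick one uniformly, and obtain $v'$ by toggling $v$ on its support.

By Theorem~\ref{thm:cycle}, $\E v'=v+(x-v)/(8m)$ and $c=2(1+\ln n)$. An edge is toggled only if the walk crossed it, which gives (D3). Theorem~\ref{thm:drift} applies with $\Lambda=O(m\log n)$ and gives the stated cost.

\emph{Running time.} The recursion tree of $R(\omega)$ is found in linear time with a stack. Store each path as a linked list, with a dictionary that records the time at which each of its nodes was visited. To merge two paths, scan the shorter one, look up its nodes in the longer one, delete the removed nodes, and insert the surviving nodes of the shorter path.

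Each deletion is charged to an earlier insertion. Paths have at most $n$ nodes, so the usual smaller-half argument gives $O(t\log n)$ operations for a trajectory with $t$ steps. The factory therefore spends $O(\log n)$ amortized time per query.
\end{proof}

\subsection{Matchings}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:match}]
The Birkhoff polytope is a flow polytope with $n^2$ edges, which settles the coin bound.

For dice, the labels are the $n^2$ entries, the experiments are the $2n$ rows and columns, and $\gamma=1$. At a permutation $v$, use the state set $[n]$ with uniform $\pi$. A forward step from $i$ makes a damped query to row $i$. If column $v(i')$ is shown with $i'\ne i$, the walk crosses the arc $i\to i'$. A backward step from $i'$ queries column $v(i')$, and moves to $i$ if row $i\ne i'$ is shown. In all other cases the walk stays, with mark $0$.

Double stochasticity gives (W1). The intensity on the arc $i\to i'$ is $x_{i,v(i')}/(2n)$. With the merge rule above, $\Gamma$ is an integer circulation with at most two units leaving each node. Define
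\[
D_{i,v(i')}=\Gamma_{ii'}\quad(i'\ne i),\qquad D_{i,v(i)}=2-\sum_{i'\ne i}\Gamma_{ii'}.
\]
This nonnegative integer matrix has all line sums equal to $2$. It is therefore a sum of two permutation matrices, which can be found in time linear in the support of $\Gamma$. Let $v'$ be one of them, chosen uniformly.

Then $\E v'=\E D/2=v+(x-v)/(4n)$, and (D3) holds. Now $\Lambda=O(n\log n)$, and Theorem~\ref{thm:drift} gives $O(n\log^2n)$ queries. The running time is bounded as before.
\end{proof}

\section{Necessary Conditions for Fast Factories}\label{sec:lower}

\subsection{General slices}

The next lemma is the observation behind the necessary condition of \cite{NPS}, in a form that lets us count flips.

\begin{lemma}\label{lem:witness}
Let $x,y\in\PP$, and run a strong factory on $x$. Almost surely, if the output lies outside the smallest face containing $y$, then some flip has shown a literal that vanishes at $y$.
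\end{lemma}

\begin{proof}
A leaf that is reached without showing such a literal also has positive probability on input $y$. On input $y$ the output has mean $y$, so it lies in the smallest face containing $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose a facet $F$ and a vertex $v$ with $\ell_F(v)=\gamma$. On input $v$, the output is $v$. Apply Lemma~\ref{lem:witness} with $y$ in the relative interior of $F$: some flip must show a literal that vanishes on $F$. Each flip does so with probability at most $\ell_F(v)=\gamma$. Hence $1\le\gamma\,\E_vN$.
\end{proof}

It is shown in \cite{NPS} that, for $1<k<m-1$, no strong factory for $k$-subsets has uniformly exponential tails. The same lemma gives more, and explains why our bounds concern only the expectation.

\begin{proposition}
If a slice $\PP$ is not simple, every strong factory has $\sup_x\E_xN^{1+\varepsilon}=\infty$ for every $\varepsilon>0$.
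\end{proposition}

\begin{proof}
We may assume that the cost $c$ is finite. Let $v$ be a vertex lying in more than $d$ facets. Each of these facets is left by some edge at $v$. If every edge left only one of them, we would obtain more than $d$ linearly independent edge directions. So some edge $[v,v']$ leaves two facets.

On input $(1-\delta)v+\delta v'$, the output is $v'$ with probability $\delta$. By Lemma~\ref{lem:witness}, this requires two flips that show literals vanishing at $v$. Each flip does so with probability at most $\delta$. The probability of two such flips among the first $t$ is thus at most $(c\delta)(t\delta)$. With $t=\lfloor1/(2c\delta)\rfloor$ we get $\Pr[N>t]\ge\delta/2$. Now let $\delta\to0$.
\end{proof}

\subsection{Matchings}

The hard instances have $\log n$ scales. At each scale the factory must occasionally output a rare cycle, and to do so it must first find where the cycle goes. We use the following bound on searching a hidden permutation.

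\begin{lemma}\label{lem:search}
Let $\varphi$ be a uniform permutation of $[k]$. Suppose an adaptive procedure asks $Q$ questions of the form ``is $\varphi(i)=j$?'', and $Y$ distinct pairs are answered yes. Then $\E Y\le(48/k)\,\E Q$.
\end{lemma}

\begin{proof}
We may assume that no question is repeated. Call a row $i$ or a column $j$ \emph{heavy} once it has received at least $k/4$ negative answers. At most $8Q/k$ lines become heavy, and each line contains only one yes pair.

Consider a question $(i,j)$ asked when neither of its lines is heavy and fewer than $k/4$ answers have been yes. Take a permutation $\varphi$ that is consistent with the history and has $\varphi(i)=j$. For at least $k/4-1$ rows $i'\ne i$, swapping $\varphi(i)$ and $\varphi(i')$ gives another consistent permutation. The original can be recovered from the result, by undoing the swap at the row that now holds $j$. So the conditional probability of yes is at most $4/k$.

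It follows that $\E\min(Y,\lceil k/4\rceil)\le(12/k)\,\E Q$. Finally, $Y\le k$ implies $Y\le4\min(Y,\lceil k/4\rceil)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:match}]
Let $n\ge6$, and consider a strong factory of cost at most $c$, where $c\ge1$. Put $J=\lfloor\log_6n\rfloor$ and $n_0=6^J$. Starting from $t_0=1$, define
\[
\delta_j=\frac1{4t_{j-1}^2},\qquad t_j=\Bigl\lceil\frac{4c}{\delta_j}\Bigr\rceil .
\]
Then $\delta_{j+1}\le\delta_j/2$. Let $W_j(x)$ be the expected number of queries whose index lies in the window $(t_{j-1},t_j]$. These windows are disjoint, so $\sum_jW_j(x)\le c$.

\emph{The instances.} The blocks of level $0$ are the singletons of $[n_0]$. For $j\ge1$, there are $6k$ blocks of level $j-1$, each of size $s$, where $s=6^{j-1}$ and $k=n_0/6^j$. Name them $X^0_i,\dots,X^5_i$ for $i\in[k]$ by a fixed rule, and fix an element $a_i\in X^0_i$. Draw independent uniform permutations $\varphi,\psi$ of $[k]$. For each $i$, form the cyclic sequence of \emph{links}
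\[
\{a_i\}\to X^1_i\to X^2_{\varphi(i)}\to X^3_i\to X^4_{\psi(i)}\to X^5_i\to\{a_i\}.
\]
For each link $A\to B$, give every entry of $A\times B$ the value $\delta_j/(|A||B|)$. The union of the six blocks that meet this cycle is a block of level $j$.

Let $x^{(j)}$ have the off-diagonal entries from levels at most $j$, with the diagonal chosen so that the rows sum to $1$. Inflow equals outflow at every node, so $x^{(j)}$ is doubly stochastic. Its diagonal does not depend on the permutations drawn at level $j$.

The entries of $x^{(J)}$ and $x^{(j)}$ differ by at most $2\delta_{j+1}=1/(2t_j^2)$. Coupling the first $t_j$ queries gives
\begin{equation}\label{eq:couple}
W_j(x^{(J)})\ge W_j(x^{(j)})-\tfrac12 .
\end{equation}

\emph{What the factory must see.} Fix the levels below $j$, write $\delta=\delta_j$, and run the factory on $x^{(j)}$. Let $Z\le k$ count the indices $i$ for which the output permutation maps $a_i$ into $X^1_i$. Then $\E Z=k\delta$.

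The only positive entries between different blocks of level $j-1$ are those of the links. So for each such $i$, the cycle of the output through $a_i$ uses all six links. In particular, it uses an entry of $X^1_i\times X^2_{\varphi(i)}$ and an entry of $X^3_i\times X^4_{\psi(i)}$.

Every entry used by the output has shown heads. To see this, apply Lemma~\ref{lem:witness} with $y$ the average of the permutation matrices that avoid the entry. All other coordinates of this $y$ lie in $(0,1)$.

\emph{Coins.} Put $p=\delta/s^2$. An entry of $X^1_i\times X^2_b$ or $X^2_b\times X^3_i$ equals $p$ if $\varphi(i)=b$, and $0$ otherwise. Simulate its flip as follows: with probability $p$, ask whether $\varphi(i)=b$ and return the answer; otherwise return tails. Treat $\psi$ in the same way. No other entry depends on $\varphi$ or $\psi$. For each of the two permutations, $Z$ is at most the number of its pairs that are answered yes.

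Two or more questions occur among the first $t_{j-1}$ flips with probability at most $(t_{j-1}p)^2\le\delta/4$. Also $\Pr[N>t_j]\le\delta/4$. These two events contribute at most $k\delta/2$ to $\E Z$.

Outside the first event, one of the two permutations has not been asked about by time $t_{j-1}$. Given the history and the other permutation, it is still uniform. Apply Lemma~\ref{lem:search} to it during the window. Since each flip asks a question with probability at most $p$,
\[
\frac{k\delta}2\le\frac{48}k\,p\;\E W_j(x^{(j)}),
\qquad\text{so}\qquad
\E W_j(x^{(j)})\ge\frac{k^2s^2}{96}=\frac{n_0^2}{3456}.
\]
Summing \eqref{eq:couple} over $j$ gives $c\ge J(n_0^2/3456-1/2)=\Omega(n^2\log n)$.

\emph{Dice.} The proofs of Lemma~\ref{lem:witness} and \eqref{eq:couple} carry over, so every entry of the output has been shown by a roll. Call a roll \emph{useful} if it shows an entry of a link $X^1\to X^2$ or $X^3\to X^4$ of level $j$. Each roll is useful with probability at most $\delta/s$.

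Discard as before the events that $N>t_j$ and that two useful rolls occur by time $t_{j-1}$. Outside these events, one of the two kinds of link has not been seen by time $t_{j-1}$. Hence $Z$ is at most the number of useful rolls in the window. This gives $k\delta/2\le(\delta/s)\,\E W_j(x^{(j)})$, that is, $\E W_j(x^{(j)})\ge n_0/12$. Summing over $j$ gives $c=\Omega(n\log n)$.
\end{proof}

\section{Bernoulli Factories for Generic Polytopes}\label{sec:generic}

If the subspace is generic in the sense of \cite{NPS}, exactly $d$ of the cube inequalities are tight at each vertex, so $\PP$ is simple. For simple polytopes, a random pivot is already a drift step.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Take the functions $\ell_F$ as labels and the coins as experiments. A vertex $v$ lies in exactly $d$ facets. For each such facet $F$, let $v^F$ be the neighbor of $v$ that leaves $F$ and stays in the other $d-1$. Then
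\[
x-v=\sum_{F\ni v}\frac{\ell_F(x)}{\ell_F(v^F)}\,(v^F-v),
\]
because both sides agree under the linear parts of the $d$ independent functions $\ell_F$ with $F\ni v$.

Choose $F\ni v$ uniformly and make a damped query to its coin. If $\ell_F$ is shown, move to $v^F$ with probability $\gamma/\ell_F(v^F)$. Otherwise stay at $v$. This is a drift step with $\lambda=\gamma/(2d)$ and $c=1$. Apply Theorem~\ref{thm:drift} with $\Lambda\le3m/\gamma$.
\end{proof}

\section{Bernoulli Factories for Non-Generic Polytopes}\label{sec:all}

We now prove Theorem~\ref{thm:main}(b), using $\ell$, $L$, $C$ and $h$ from Section~\ref{sec:slack}. By \eqref{eq:cone}, it is enough to find a bounded $C$-valued random vector whose mean is a multiple of $\ell(x)$.

Choose a rational $k\times M$ matrix $W$ with kernel $L$ that contains a $k\times k$ identity submatrix and has all entries in $[-2,2]$. To obtain it, start from any basis of columns and pivot on entries of absolute value above $2$. Each pivot more than doubles the absolute determinant of the basis, so polynomially many pivots suffice (see also \cite{Knuth}).

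Let $w^F$ be the columns of $W$, and let $\Delta$ be the least common denominator of its entries. Then $\log\Delta$ is polynomial in the input length. If $\PP$ has $0/1$ vertices, $\Delta$ divides a minor of a $0/1$ matrix, and the cost in part (b) becomes $O(m^7\log 2m)$.

\subsection{A confined walk}

The natural walk moves by $w^F$ whenever $\ell_F$ is shown. It has mean zero, and its closed trajectories give elements of $C$, but it need not return to its start. We confine it to a box without changing the proportions of the marks. Put $D=4M^2$ and
\[
Q=[0,D)^k,\qquad S=\Delta^{-1}\Z^k\cap[-2M,D+2M)^k .
\]
For $u$ uniform on $[0,1]^M$, define
\[
a_F(s)=\Pr[s-Wu\in Q\mid u_F=0].
\]
Note that $a_F(s-w^F)=\Pr[s-Wu\in Q\mid u_F=1]$.

\begin{lemma}\label{lem:spline}
For all $y\in L$ and $s\in\R^k$,
\[
\sum_Fy_F\,a_F(s)=\sum_Fy_F\,a_F(s-w^F).
\]
Moreover, $\sum_{s\in\Delta^{-1}\Z^k}a_F(s)=(D\Delta)^k$ for every $F$.
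\end{lemma}

\begin{proof}
For smooth $\phi$, the vector field $u\mapsto\phi(s-Wu)\,y$ has zero divergence, because $Wy=0$. Its net flux through the boundary of $[0,1]^M$ is therefore zero. This is the first identity with $\phi$ in place of the indicator of $Q$. That indicator is a bounded pointwise limit of smooth functions, so the identity follows by dominated convergence. For the second statement, every translate of $Q$ contains exactly $(D\Delta)^k$ points of $\Delta^{-1}\Z^k$.
\end{proof}

A \emph{forward step} from $s\in S$ picks $F$ uniformly, draws $u$ conditioned on $u_F=0$, and flips the coin of $\ell_F$. If $s-Wu\in Q$ and $\ell_F$ is shown, it moves to $s+w^F$ with mark $e_F$. Otherwise it stays, with mark $0$. A \emph{backward step} is the same, except that it conditions on $u_F=1$ and moves to $s-w^F$. Both steps remain in $S$, since $\|Wu\|_\infty\le2M$ on the unit cube.

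Let $\pi$ be uniform on $S$. The forward move from $s$ to $s+w^F$ with mark $e_F$ has probability $\ell_F(x)a_F(s)/M$, and so does the backward move that reverses it. By Lemma~\ref{lem:spline} with $y=\ell(x)$, the two probabilities of mark $0$ at any state are equal. Thus (W1) holds.

Along any trajectory, $W$ times the total mark equals the displacement. This gives (W2). By the second part of the lemma, the intensity is $\kappa\,\ell(x)$, where
\begin{equation}\label{eq:kappa}
\kappa=\frac{(D\Delta)^k}{M|S|}=\frac{1}{M(1+1/M)^k}\ge\frac1{eM}.
\end{equation}

\subsection{Bounding the reductions}

Trajectories can be arbitrarily long, but their displacement is at most $\Theta=8M^2$ in each coordinate. We show that this keeps their reductions small. It is the only place in this section where $\gamma$ is used.

For $y\in\R^M$, let $u(y)$ be the vector that equals $Wy$ on the identity columns and is zero elsewhere. Then $y-u(y)\in L$. Extend $h$ linearly to $\R^M$ by setting $h(y)=h(y-u(y))$.

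\begin{lemma}\label{lem:prox}
Let $y\ge0$ and $\|Wy\|_\infty\le\Theta$. Then $h(y)\ge-\Theta M/\gamma$, and there is $c\in C$ with $c\le y$ and $h(y-c)\le2\Theta M^2/\gamma^2$. In addition, $h(e_F)\le3M/\gamma$ for every $F$.
\end{lemma}

\begin{proof}
For each facet $F$ choose a vertex $v_F$ outside it, and put $g=\gamma^{-1}\sum_F\ell(v_F)\in C$. Every coordinate of $g$ lies in $[1,M/\gamma]$, and $h(g)=M/\gamma$.

The vector $c'=y-u(y)+\Theta g$ lies in $L$ and satisfies
\[
y_F\le c'_F\le y_F+2\Theta M/\gamma\qquad\text{for all }F.
\]
So $c'\in C$, and $h(c')=h(y)+\Theta M/\gamma$ is nonnegative. This is the first claim.

Write $c'=\sum_vt_v\,\ell(v)$ with $t_v\ge0$, where $v$ ranges over the vertices. For each $F$ in turn, decrease the weights of vertices outside $F$ until coordinate $F$ is at most $y_F$. Each unit of weight removed lowers that coordinate by at least $\gamma$. So at most $2\Theta M/\gamma^2$ units are removed for each facet. The resulting vector $c$ satisfies $c\le y$ and
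\[
h(c)\ge h(c')-2\Theta M^2/\gamma^2\ge h(y)-2\Theta M^2/\gamma^2 .
\]

Finally, $\|e_F-u(e_F)\|_\infty\le3$. Hence $3g-(e_F-u(e_F))\in C$, which gives the last claim.
\end{proof}

\paragraph{The merge rule}
Fix an integer $b$, polynomial in the input length, such that each vector $\ell(v)$ has a common denominator at most $2^b$. To merge two vectors with sum $y$, use a fixed polynomial-time algorithm to do the following.
\begin{enumerate}
\item Maximize $h(c)$ over $c\in C$ with $c\le y$.
\item Write the optimum as $\sum_jt_j\,\ell(v_j)$ with $t_j\ge0$ and at most $M$ vertices.
\item Round each $t_j$ down to a multiple of $q_j2^{-b}$, where $q_j\le2^b$ is a common denominator of $\ell(v_j)$.
\item Subtract the rounded sum from $y$ and return the difference.
\end{enumerate}
The rounding loses at most $M$ in $h$, and it keeps all reductions on the grid $2^{-b}\Z^M$.

By \eqref{eq:red}, both $WR(\omega)$ and $W(R(\alpha)+R(\beta))$ equal the displacement of $\omega$. Lemma~\ref{lem:prox} therefore gives, for every trajectory $\omega$,
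\begin{equation}\label{eq:bound}
|h(R(\omega))|\le 2\Theta M^2/\gamma^2+M\le17M^4/\gamma^2 .
\end{equation}
The output $\Gamma$ of the cycle sampler is a signed sum of at most three reductions. Hence
\[
0\le h(\Gamma)\le B,\qquad\text{where } B=51M^4/\gamma^2 .
\]

\subsection{The factory}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Run Algorithm~\ref{alg:main} with this walk and merge rule. By \eqref{eq:cone}, $\Gamma=t\,\ell(z)$ with $t=h(\Gamma)\in[0,B]$ and $z\in\PP$. By Theorem~\ref{thm:cycle}, $\E\Gamma=\kappa\,\ell(x)$.

\emph{Correctness.} A round is accepted with probability $\E h(\Gamma)/B=\kappa/B$. The vertex $v$ that it outputs satisfies
\[
\E[\ell(v)\,;\ \text{accepted}]=\E\Gamma/B=(\kappa/B)\,\ell(x).
\]
So the final output has $\E\,\ell(v)=\ell(x)$. Since $\ell$ is affine and injective on $\PP$, we get $\E v=x$. This holds at every $x\in\PP$.

\emph{Flips.} By \eqref{eq:kappa}, the expected number of rounds is $O(M^5/\gamma^2)$. Each round takes at most $2(1+\ln|S|)=O(M\log(M\Delta))$ steps in expectation, with one flip per step. As $M\le2m$, this gives the stated cost.

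\emph{Time.} States and ranks have $O(\log|S|)$ bits, and there is at most one merge per step. Every reduction $y$ lies on a fixed grid. It also satisfies $y\le y-u(y)+\Theta g\in C$, and no coordinate of a vector in $C$ exceeds its value under $h$. With \eqref{eq:bound}, this shows that reductions have polynomial bit length. So each merge takes polynomial time.

To test whether $s-Wu\in Q$, reveal the binary digits of $u$ one position at a time. Each coordinate of $Wu$ is either constant or has density at most $\Delta$. After $t$ positions, the test is therefore undecided with probability $O(M^2\Delta2^{-t})$. It takes expected polynomial time.

All remaining random choices have known rational probabilities of polynomial length. Hence the expected time per step is polynomial, whatever the history, and Wald's identity completes the proof.
\end{proof}

\end{document}
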